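\documentclass[a4paper,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\cl}{\underline{c}}
\newcommand{\cu}{\overline{c}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mb}{\operatorname{mb}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks

\begin{document}

\title{The Approximability of Recoverable and Two-Stage Robust Spanning Tree Problems with Budgeted Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimum spanning tree problem with known first stage costs and second stage costs from a budgeted uncertainty set. In the recoverable model a tree is bought first, and $k$ of its edges may be replaced later. In the two-stage model a forest is bought first and extended to a tree later.

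For a discrete budget $\Gamma$ we determine the approximation threshold of both models. The recoverable problem is approximable within $2+\epsilon$, and every ratio below $2$ is NP-hard, even for $\Gamma=1$. The two-stage problem is approximable within $\ln\ln\Gamma+O(1)$, and the ratio $(1-\epsilon)\ln\ln\Gamma$ is NP-hard for every sufficiently large fixed $\Gamma$.

For a continuous budget it was open whether the problems are polynomially solvable. We show that both are APX-hard and approximable within $2$. The algorithms with ratios $2$ and $2+\epsilon$ work for all matroids.
\end{abstract}

\section{Introduction}

The \textsc{Spanning Tree} problem asks for a cheapest spanning tree of a connected graph $G=(V,E)$ with edge costs $c\in\Rset^E_+$. Like the \textsc{Selection} problem, in which a prescribed number of items is chosen, it is a special case of finding a cheapest base of a matroid. Most of our algorithms work for any matroid given by an independence oracle, so we use matroid notation. Let $r\ge1$ be the rank, $\Phi$ the family of bases (spanning trees), and $\Phi_1$ the family of independent sets (forests). For $F\subseteq E$ put $\kappa(F)=r-\operatorname{rank}(F)$. In a graph, $\kappa(F)+1$ is the number of components of $(V,F)$. The function $\kappa$ is nonincreasing and supermodular. We write $c(F)=\sum_{e\in F}c_e$, $[a]_+=\max\{a,0\}$, $[n]=\{1,\dots,n\}$, and $\chi^F$ for the incidence vector of $F$. The minimum cost of a base is
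\begin{equation}\label{eq:mb}
\mb(c)=\int_0^\infty \kappa(\{e: c_e\le t\})\,dt=\min_{z\in P}\,cz,
\end{equation}
where
\[
P=\{z\in\Rset^E_+ : z(E\setminus F)\ge\kappa(F)\ \text{ for all } F\subseteq E\}
\]
is the set of vectors that dominate a point of the base polytope. We also use the following standard facts: the intersection of two matroid base polytopes is integral, a cheapest common base can be found in polynomial time, and a supermodular set function can be maximized in polynomial time. See~\cite{S03} for all of these.

Suppose now that the cost of $e$ is only known to lie in $[\cl_e,\cu_e]$, and put $d_e=\cu_e-\cl_e$. For $R\subseteq E$, let $c^R$ be the vector equal to $\cu$ on $R$ and to $\cl$ elsewhere. Two ways of limiting the deviations by a budget $\Gamma$ are common~\cite{BS03,NO13,CGKZ}:
\begin{itemize}
\item \emph{Continuous budgeted uncertainty}: $\cU^c=\{\cl+\delta : 0\le\delta\le d,\ \delta(E)\le\Gamma\}$.
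\item \emph{Discrete budgeted uncertainty}: $\cU^d=\{c^R : R\subseteq E,\ |R|\le\Gamma\}$.
\end{itemize}
Under both sets the single-stage minmax problem is polynomially solvable~\cite{BS03}.

We consider two models in which the decision maker can react to the scenario. Let $C\in\Rset_+^E$ be the first stage costs. Given $k\in\{0,\dots,r\}$, put $\Phi^k_X=\{Y\in\Phi:|Y\setminus X|\le k\}$. The \emph{recoverable} problem~\cite{LLMS09,B11} is
\[
\textsc{RREC}:\quad \min_{X\in\Phi}\Big(C(X)+\max_{c\in\cU}\min_{Y\in\Phi^k_X}c(Y)\Big).
\]
With $\Phi_X=\{Y\subseteq E\setminus X: X\cup Y\in\Phi\}$, the \emph{two-stage} problem is
\[
\textsc{R2ST}:\quad \min_{X\in\Phi_1}\Big(C(X)+\max_{c\in\cU}\min_{Y\in\Phi_X}c(Y)\Big).
\]
The inner minimum is the \emph{incremental problem}, and the inner max-min is the \emph{adversarial problem}. All input numbers are nonnegative integers, and $\OPT$ denotes the optimal value. We allow parallel edges. They can be avoided by putting a new edge with all costs zero in series with each edge, which changes neither optimal value.

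Chassein, Goerigk, Kasperski and Zieli\'nski~\cite{CGKZ} proved that both problems are polynomially solvable for \textsc{Selection} under $\cU^c$, and proposed \textsc{Spanning Tree} for further research. Their results have been extended to partition matroids in the case of \textsc{R2ST}~\cite{GHW26}, and to partition matroids with unit capacities in the case of \textsc{RREC}~\cite{JKZ26}. Under $\cU^d$, both problems are NP-hard already for partition matroids~\cite{GLW22,GHW26}.

Much less is known for spanning trees. Without a budget, \textsc{RREC} is polynomially solvable~\cite{HKZ17,LPT22}. Hradovich, Kasperski and Zieli\'nski~\cite{HKZ17} singled out its complexity under a budget as an open question, and the case of $\cU^c$ is listed as open again in~\cite{JKZ24}. The approximation ratios in~\cite{HKZ17}, for example $\max_e\cu_e/\cl_e$, depend on the numerical data and can be arbitrarily large. For \textsc{R2ST} under convex uncertainty sets, a $2$-approximation is known for \textsc{Selection}, while the approximability of \textsc{Spanning Tree} was left open~\cite{GKZ19}. Under $\cU^d$, the adversarial problem alone contains the problem of the most vital edges of a minimum spanning tree. This problem is NP-hard~\cite{FS99}, and constant ratios for it were obtained in~\cite{Z15,LS17,LWWY26}. Those algorithms solve the problem of the adversary and do not choose a first stage solution.

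\begin{table}[ht]
\centering
\caption{The results for \textsc{Spanning Tree} shown in this paper. The lower bounds assume $\mathrm{P}\ne\mathrm{NP}$. The upper bounds marked with $*$ hold for all matroids.}\label{tab1}
\begin{small}
\begin{tabular}{l|l|l}
$\cU$ & \textsc{RREC} & \textsc{R2ST}\\ \hline
$\cU^c$ & appr.\ within $2$ $^*$ (Thm.~\ref{thm:rc}) & appr.\ within $2$ $^*$ (Thm.~\ref{thm:tc})\\
 & APX-hard (Thm.~\ref{thm:rch}) & APX-hard (Thm.~\ref{thm:tch})\\ \hline
$\cU^d$ & appr.\ within $2+\epsilon$ $^*$ (Thm.~\ref{thm:rd}) & appr.\ within $\ln\ln\Gamma+O(1)$ (Thm.~\ref{thm:td})\\
 & not within $2-\epsilon$ (Thm.~\ref{thm:rdh}) & not within $(1-\epsilon)\ln\ln\Gamma$ (Thm.~\ref{thm:tdh})
\end{tabular}
\end{small}
\end{table}

\paragraph{New results.}
Table~\ref{tab1} lists our results. All algorithms are deterministic and run in polynomial time with $k$ and $\Gamma$ as part of the input. To our knowledge, they are the first ones for these four problems whose ratios do not depend on the costs. Under $\cU^c$ the open complexity question has a negative answer: the polynomial solvability of \textsc{Selection} does not extend to \textsc{Spanning Tree}. Under $\cU^d$ the upper and lower bounds match, and they separate the two models. The threshold is $2$ for \textsc{RREC} and $(1\pm o(1))\ln\ln\Gamma$ for \textsc{R2ST}. The double logarithm appears because about $\log\Gamma$ cost scales behave like independent scenarios, and one first stage solution has to serve all of them.

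\section{Continuous Budgeted Uncertainty}

This section shows that both problems are approximable within $2$ under $\cU^c$ and that neither has an approximation scheme. Corollary~\ref{cor:del} and Lemma~\ref{lem:round} do not depend on the scenario set and will be used again in Section~\ref{sec:disc}.

\subsection{Recoverable Robust Spanning Tree}

\subsubsection{The incremental problem}

Put $p=r-k$. For $X\in\Phi$, let $s(X,c)$ be the sum of the $p$ smallest costs $c_e$, $e\in X$.

\begin{proposition}\label{prop:inc}
For every $X\in\Phi$ and $c\in\Rset^E_+$,
\[
\max\{s(X,c),\mb(c)\}\le\min_{Y\in\Phi_X^k}c(Y)\le s(X,c)+\mb(c).
\]
\end{proposition}
\begin{proof}
Every $Y\in\Phi^k_X$ is a base with at least $p$ elements in $X$, which gives the first inequality. For the second one, extend the $p$ cheapest elements of $X$ to a base by elements of a cheapest base.
\end{proof}

The term $\mb(c)$ does not depend on $X$. Dropping it leaves the \emph{$k$-delete} problem (see~\cite{B11,BBL26}):
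\[
\textsc{DEL}:\quad\min_{X\in\Phi}\big(C(X)+D(X)\big),\qquad D(X)=\max_{c\in\cU}s(X,c).
\]

\begin{corollary}\label{cor:del}
Under any scenario set, a $\rho$-approximate solution to \textsc{DEL} is a $(1+\rho)$-approximate solution to \textsc{RREC}.
\end{corollary}
\begin{proof}
By the first inequality of Proposition~\ref{prop:inc}, both the optimal value of \textsc{DEL} and $\max_{c\in\cU}\mb(c)$ are at most $\OPT$. By the second one, the cost of $X$ in \textsc{RREC} is at most $C(X)+D(X)+\max_{c\in\cU}\mb(c)$.
\end{proof}

If $p=0$, then a cheapest base under $C$ is optimal. We assume $p\ge1$ from now on.

\subsubsection{The adversarial problem}

Computing $D(X)$ is an adversarial \textsc{Selection} problem on the item set $X$. The next lemma is a variant of the structural results in~\cite{CGKZ}.

\begin{lemma}\label{lem:theta}
Under $\cU^c$, the value $D(X)$ is the minimum of
\begin{equation}\label{eq:dc}
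\Gamma\pi+\sum_{e\in X}\big(\cl_ey_e+d_e[y_e-\pi]_+\big)
\end{equation}
over $\pi\in[0,1]$ and $y\in[0,1]^X$ with $y(X)=p$. Some minimizer $(y,\pi)$ has all its coordinates in $\{0,\theta,1\}$, where $\theta\in[0,1]$ is a fraction with denominator at most $r$.
\end{lemma}
\begin{proof}
We have $s(X,c)=\min\{cy: y\in[0,1]^X,\ y(X)=p\}$. Exchanging this minimum with the maximum over $\cU^c$, and dualizing the maximum, gives~\eqref{eq:dc}.

Take a minimizer whose coordinates have the fewest distinct values in $(0,1)$. Suppose that there are two such values $\theta_1,\theta_2$. Add $ta_i$ to all coordinates equal to $\theta_i$, where $(a_1,a_2)\neq(0,0)$ is chosen to preserve $y(X)$. As long as the order of the values (including $0$ and $1$) is unchanged, \eqref{eq:dc} is affine in $t$, and hence constant by optimality. Increasing $t$ until two values meet gives a contradiction. So there is at most one fractional value $\theta$. It is not taken by $\pi$ alone, since then $\pi$ could be moved in the same way. The equation $y(X)=p$ now shows that $\theta$ has the stated form.
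\end{proof}

\subsubsection{The recoverable robust problem}

\begin{theorem}\label{thm:rc}
For every matroid, \textsc{DEL} under $\cU^c$ is polynomially solvable. Hence \textsc{RREC} under $\cU^c$ is approximable within $2$.
\end{theorem}
\begin{proof}
Enumerate $\theta$, $\pi\in\{0,\theta,1\}$, and integers $n_1,n_2,n_3\ge0$ with $n_1+n_2+n_3=r$ and $\theta n_2+n_3=p$. Replace each element $e$ by three parallel copies, which stand for $y_e=0,\theta,1$ and cost $C_e+\cl_ey_e+d_e[y_e-\pi]_+$. A cheapest base with exactly $n_i$ copies of the $i$th kind is found by matroid intersection. Add $\Gamma\pi$ to its cost. By Lemma~\ref{lem:theta}, the best of these solutions is optimal for \textsc{DEL}. Now apply Corollary~\ref{cor:del}.
\end{proof}

\begin{theorem}\label{thm:rch}
For spanning trees, \textsc{RREC} under $\cU^c$ is strongly NP-hard and APX-hard.
\end{theorem}
\begin{proof}
Minimum vertex cover is APX-hard in cubic graphs~\cite{AK00}. Let $H=(W,A)$ be a cubic graph with $h$ vertices, $m=3h/2$ edges, and minimum vertex cover size $\tau\ge m/3$. The graph $G$ has the vertex set $W\cup\{o,o'\}$ and the following edges:
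\begin{center}
\begin{tabular}{l|c|c}
 & $C_e$ & $[\cl_e,\cu_e]$\\ \hline
\emph{ordinary} edges: $A$ and three parallel edges $oo'$ & $4m$ & $[0,3m]$\\
\emph{spokes} $ov$, $v\in W$ & $1$ & $[3,3]$\\
\emph{dummy} edges $ov$, $v\in W\cup\{o'\}$ & $0$ & $[4m,4m]$
\end{tabular}
\end{center}
Set $\Gamma=3m$ and $k=h/2+1$. Then $r=h+1$ and $p=h/2=m/3$. We show that $\OPT=\tau+2m$.

Let $S$ be a minimum vertex cover. Let $X$ consist of the spokes to $S$ and the dummy edges to the remaining vertices. Orient $H$ so that every vertex outside $S$ has indegree $3$, and orient the other edges away from $o$. Put $y_e=1/3$ on ordinary edges, $y_e=0$ on dummy edges, and $y_{ov}=1-\operatorname{indeg}_H(v)/3$ on spokes. Every vertex other than $o$ is entered by weight $1$. So $y(E)=r$, and each vertex set $U\ni o$ spans weight at most $|U|-1$. A set $U\not\ni o$ with $|U|\ge2$ spans weight at most $|U|/2\le|U|-1$. Thus $y$ lies in the spanning tree polytope. Moreover $y(X)=h-m/3=p$. By the integrality of matroid intersection, $y$ is a convex combination of trees with exactly $p$ edges in $X$. Every $c\in\cU^c$ satisfies $cy\le3p+\Gamma/3=2m$. Hence $\OPT\le\tau+2m<4m$.

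Conversely, let $X$ have total cost less than $4m$, so that it contains no ordinary edge. Let $S$ be the set of vertices whose spokes are in $X$, and let $u$ be the number of edges of $H$ not covered by $S$. Consider the scenario that gives cost $3$ to the $3|W\setminus S|-u$ edges of $H$ meeting $W\setminus S$, and splits the remaining budget equally among the three ordinary edges $oo'$. Each of the latter then costs $m-3|W\setminus S|+u$. An optimal recovery $Y$ has no dummy edge. So it contains an ordinary edge $oo'$ and at least $|W\setminus S|$ edges meeting $W\setminus S$, each of cost $3$. Together these cost at least $m+u$. It also contains $p$ spokes to $S$, which cost $m$. Hence the total cost of $X$ is at least $|S|+u+2m$, and $S$ extends to a vertex cover of size at most $|S|+u$.

Since $2m\le6\tau$, for small $\epsilon$ a $(1+\epsilon)$-approximate tree yields a $(1+7\epsilon)$-approximate vertex cover.
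\end{proof}

\subsection{Two-Stage Robust Spanning Tree}

\subsubsection{The incremental and adversarial problems}

For any scenario set and any $X\subseteq E$, define
\begin{equation}\label{eq:Q}
Q(X)=\max_{c\in\cU}\int_0^\infty\kappa(X\cup\{e:c_e\le t\})\,dt .
\end{equation}
By~\eqref{eq:mb}, the integral is the minimum cost of a base when the elements of $X$ are free. So $Q(X)$ is the value of the adversarial problem if $X\in\Phi_1$. A dependent set has the same value of $Q$ as its maximal independent subsets. Therefore \textsc{R2ST} amounts to minimizing $C(X)+Q(X)$ over all $X\subseteq E$.

Again by~\eqref{eq:mb}, the integral equals $\min\{cy: y\in[0,1]^E,\ \chi^X+y\in P\}$, and the bounds $y\le1$ may be dropped. If $\cU$ is a polytope, the minimax theorem gives
\begin{equation}\label{eq:Qconv}
Q(X)=\min\Big\{\max_{c\in\cU}cy : y\ge0,\ \chi^X+y\in P\Big\}.
\end{equation}

\subsubsection{The two-stage robust problem}

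By~\eqref{eq:Qconv}, only the first stage part of a fractional solution needs to be rounded. The next lemma does so. The sets $F_i$ in its proof are of the kind studied in the theory of principal partitions~\cite{Fu05}.

\begin{lemma}\label{lem:round}
Let $x,y,w\in\Rset^E_+$ with $x+y\in P$. One can find in polynomial time a set $Z\subseteq E$ such that $w(Z)\le2wx$ and $\chi^Z+2y\in P$.
\end{lemma}
\begin{proof}
The function $\psi(F)=\kappa(F)-2y(E\setminus F)$ is supermodular, and $\psi(E)=0$. Its maximizers among the supersets of a given set are closed under union, and the largest one can be computed in polynomial time. Start with $Z_0=\emptyset$. Let $F_i$ be the largest maximizer of $\psi$ among the supersets of $Z_i$. If $F_i=E$, stop. Otherwise choose $e_{i+1}\notin F_i$ of minimum weight $w$, and put $Z_{i+1}=Z_i\cup\{e_{i+1}\}$.

As $F_i\cap F_{i+1}\supseteq Z_i$, we have
\[
\psi(F_i\cup F_{i+1})\ge\psi(F_{i+1})+\psi(F_i)-\psi(F_i\cap F_{i+1})\ge\psi(F_{i+1}).
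\]
So $F_i\subseteq F_{i+1}$, and the weights of $e_1,e_2,\dots$ are nondecreasing. Every $e\notin F_i$ satisfies $\kappa(F_i\cup\{e\})<\kappa(F_i)$, as otherwise $F_i\cup\{e\}$ would be a larger maximizer. Thus $\kappa(F_{i+1})<\kappa(F_i)$. The procedure therefore stops with some $Z=Z_l$, and $\kappa(F_i)\ge l-i$ for all $i$.

Since $F_l=E$, we have $\psi\le0$ on all supersets of $Z$. For every $F\subseteq E$ this gives
\[
\kappa(F)\le|Z\setminus F|+\kappa(F\cup Z)\le|Z\setminus F|+2y(E\setminus F),
\]
that is, $\chi^Z+2y\in P$.

To bound the weight, note that $\psi(F_i)\ge\psi(E)=0$ means $y(E\setminus F_i)\le\kappa(F_i)/2$. From $x+y\in P$ we obtain $x(E\setminus F_i)\ge\kappa(F_i)/2\ge(l-i)/2$. Fix $t\ge0$, and let $e_{i+1}$ be the first element of $Z$ of weight greater than $t$, if there is one. All elements outside $F_i$ have weight greater than $t$, so
\[
|\{e\in Z:w_e>t\}|=l-i\le2x(\{e:w_e>t\}).
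\]
Integration over $t$ gives $w(Z)\le2wx$.
\end{proof}

\begin{theorem}\label{thm:tc}
For every matroid, \textsc{R2ST} under $\cU^c$ is approximable within $2$. The same holds under every polytope $\cU\subseteq\Rset^E_+$ given by linear inequalities or by its vertices.
\end{theorem}
\begin{proof}
By~\eqref{eq:Qconv}, the value of $\min\{Cx+\max_{c\in\cU}cy : x,y\ge0,\ x+y\in P\}$ is at most $\OPT$. This is a linear program with a polynomial separation routine, so the ellipsoid method finds an optimal pair $(x,y)$. Apply Lemma~\ref{lem:round} with $w=C$. Then $C(Z)\le2Cx$, and $Q(Z)\le2\max_{c\in\cU}cy$ by~\eqref{eq:Qconv}.
\end{proof}

\begin{theorem}\label{thm:tch}
For spanning trees, \textsc{R2ST} under $\cU^c$ is strongly NP-hard and APX-hard.
\end{theorem}
\begin{proof}
Delete the dummy edges from the instance of Theorem~\ref{thm:rch}. Buy the spokes to a minimum vertex cover. When these spokes are free, the vector $y$ of that proof costs at most $\Gamma/3=m$ in every scenario. So $\OPT\le\tau+m$. Conversely, a solution of cost less than $4m$ consists of the spokes to some set $S$. The scenario of that proof shows that its cost is at least $|S|+u+m$. We conclude as before.
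\end{proof}

\section{Discrete Budgeted Uncertainty}\label{sec:disc}

The set $\cU^d$ is not convex, so the minimax theorem no longer applies. We treat the two models by different methods and obtain matching bounds for each.

\subsection{Recoverable Robust Spanning Tree}

In view of Corollary~\ref{cor:del}, we construct a polynomial-time approximation scheme (PTAS) for \textsc{DEL}. We may assume $1\le\Gamma\le r$. Indeed, a larger budget does not change $D$, and $\Gamma=0$ is the same as $\Gamma=1$ with $d=0$.

\subsubsection{The adversarial problem}

We first replace the condition $D(X)\le L$ by a short list of linear inequalities. Fix $L>0$ and a rational $\epsilon\in(0,1/2]$, and put $b=1+\epsilon$. Let $\alpha_i=2Lb^{-i}$ for $i\ge0$, let $N$ be the first index with $\alpha_N\le\epsilon L/r$, and let $\cA=\{\alpha_0,\dots,\alpha_N,0\}$. For fixed $\epsilon$ we have $N=O(\log(2r))$. Round $\cl_e$ and $d_e$ down to values $\hat c_e,\hat d_e\in\cA$. Let $\hat c^R_e$ be $\hat c_e+\hat d_e$ for $e\in R$, and $\hat c_e$ otherwise. Then $\hat c^R\le c^R$, and
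\begin{equation}\label{eq:rounded}
c^R_e\le b\,\hat c^R_e+2\alpha_N\qquad\text{whenever }\hat c^R_e<2L.
\end{equation}
For $X\in\Phi$ and $\alpha\ge0$ define
\[
f_X(\alpha)=\max_{|R|\le\Gamma}\Big(p\alpha-\sum_{e\in X}[\alpha-\hat c^R_e]_+\Big).
\]

\begin{lemma}\label{lem:levels}
Let $X\in\Phi$. Then $f_X(\alpha)\le D(X)$ for all $\alpha\ge0$. If $f_X(\alpha_i)\le bL$ for $i=0,\dots,N$, then $D(X)\le(b^3+2\epsilon)L$.
\end{lemma}
\begin{proof}
Fix $R$ with $|R|\le\Gamma$. Let $Z$ consist of the $p$ cheapest elements of $X$ under $\hat c^R$, and let $\alpha^*$ be their largest cost. Then
\[
p\alpha-\sum_{e\in X}[\alpha-\hat c^R_e]_+\le\sum_{e\in Z}\min\{\hat c^R_e,\alpha\},
\]
with equality for $\alpha\le\alpha^*$. The right-hand side is at most $s(X,c^R)$, which proves the first claim.

Assume the hypothesis of the second claim. Then $\alpha^*<2L$, since otherwise $f_X(\alpha_0)\ge2L>bL$. If $\alpha^*<\alpha_N$, then $\hat c^R(Z)\le\epsilon L$. If not, then $\alpha_i\le\alpha^*<b\alpha_i$ for some $i\in[N]$, and $\hat c^R(Z)\le bf_X(\alpha_i)\le b^2L$. In both cases~\eqref{eq:rounded} gives $s(X,c^R)\le c^R(Z)\le b^3L+2\epsilon L$.
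\end{proof}

Putting $e\in X$ into $R$ increases the expression in $f_X(\alpha)$ by $\gamma_e(\alpha)=[\min\{\hat d_e,\alpha-\hat c_e\}]_+$. Let $\lambda_X(\alpha)$ be the $\Gamma$th largest of the numbers $\gamma_e(\alpha)$, $e\in X$. For $\lambda\ge0$, the sum of the $\Gamma$ largest of them is at most $\Gamma\lambda+\sum_{e\in X}[\gamma_e(\alpha)-\lambda]_+$, with equality for $\lambda=\lambda_X(\alpha)$. This dualization, used also in~\cite{BS03,CGKZ}, gives
\begin{equation}\label{eq:lin}
f_X(\alpha)\le p\alpha+\Gamma\lambda-\sum_{e\in X}g_e(\alpha,\lambda),\qquad\text{with equality for }\lambda=\lambda_X(\alpha),
\end{equation}
where
\[
g_e(\alpha,\lambda)=\min\big\{[\alpha-\hat c_e]_+,\ [\alpha-\hat c_e-\hat d_e]_++\lambda\big\}.
\]
Each level $\alpha_i$ needs its own multiplier $\lambda$. All of them can be guessed together by counting monotone sequences, a device known from ordered median problems~\cite{AS19}.

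\begin{lemma}\label{lem:guess}
One can list at most $2^{5N+5}$ nonnegative sequences such that $(\lambda_X(\alpha_i))_{i=0}^N$ is on the list for every $X\in\Phi$.
\end{lemma}
\begin{proof}
Both $\gamma_e(\alpha)$ and $\alpha-\gamma_e(\alpha)$ are nondecreasing in $\alpha$. Hence so are $\lambda_X(\alpha)$ and $\alpha-\lambda_X(\alpha)$. As $\gamma_e(\alpha)\in\{0,\hat d_e,\alpha-\hat c_e\}$, at least one of $\lambda_X(\alpha)$ and $\alpha-\lambda_X(\alpha)$ belongs to $\cA$. So the sequence is determined by the set $I=\{i:\lambda_X(\alpha_i)\in\cA\}$ and the two nonincreasing sequences $(\lambda_X(\alpha_i))_{i\in I}$ and $(\alpha_i-\lambda_X(\alpha_i))_{i\notin I}$ with values in $\cA$. There are $2^{N+1}$ choices of $I$, and at most $2^{2N+2}$ choices of each of the two sequences.
\end{proof}

\subsubsection{The recoverable robust problem}

We need to round a fractional base subject to $N+1$ side constraints. The following lemma makes the error in the $j$th constraint depend on $j$ only. Its count of fractional coordinates is the one used by Grandoni, Ravi, Singh and Zenklusen~\cite{GRSZ14}.

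\begin{lemma}\label{lem:iter}
Let $x$ be a point of the base polytope, and let $E_1,\dots,E_T$ be a partition of $E$ such that all $x(E_l)$ are integers. Let $g^1,\dots,g^J\in\Rset^E$, and suppose that $|g^j_e-g^j_f|\le\omega_j$ whenever $e,f$ are in the same class. One can find in polynomial time a base $X$ with $C(X)\le Cx$ and $|g^j(X)-g^jx|\le2(T+j)\omega_j$ for all $j\in[J]$.
\end{lemma}
\begin{proof}
Put $x^{J+1}=x$. For $j=J,\dots,0$, let $x^j$ be an optimal vertex of the problem of minimizing $Cz$ over the points $z$ of the base polytope that satisfy
\[
z(E_l)=x(E_l)\ \ (l\in[T]),\qquad g^iz=g^ix\ \ (i\in[j]),\qquad z_e=x_e^{j+1}\ \text{ if }x^{j+1}_e\in\{0,1\}.
\]
The point $x^{j+1}$ is feasible, so $Cx^j\le Cx$. The last group of equations defines a face of the base polytope. Hence $x^j$ lies on a face of dimension at most $T+j$. The directions of a face are spanned by those of its edges, and each edge of a base polytope is parallel to a difference of two unit vectors. So at most $2(T+j)$ coordinates of $x^j$ are fractional.

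The point $x^0$ is a vertex of the intersection of two base polytopes, so $x^0=\chi^X$ for a base $X$. The vector $x^0-x^j$ has at most $2(T+j)$ nonzero entries, all in $[-1,1]$, and it sums to zero on every class. Therefore $|g^j(X)-g^jx|=|g^j(x^0-x^j)|\le2(T+j)\omega_j$.
\end{proof}

\begin{theorem}\label{thm:rd}
For every matroid, \textsc{DEL} under $\cU^d$ has a PTAS. Hence \textsc{RREC} under $\cU^d$ is approximable within $2+\epsilon$ for every fixed $\epsilon>0$.
\end{theorem}
\begin{proof}
Let $X^*$ be optimal for \textsc{DEL}. By trying polynomially many values $L=b^i/5$, $i\geq 0$, we may assume that $D(X^*)\le L\le\max\{bD(X^*),1/5\}$.

Choose a constant $h=h(\epsilon)$ such that $8((i+1)^2+i+1)b^{-i}\le\epsilon$ for all $i\ge h$. Partition $E$ into $T\le(h+1)^2$ classes $E_l$ according to the pair $(\max\{\hat c_e,\alpha_h\},\max\{\hat d_e,\alpha_h\})$. Guess the numbers $n_l=|X^*\cap E_l|$ and $\lambda_i=\lambda_{X^*}(\alpha_i)$. By Lemma~\ref{lem:guess}, there are polynomially many possibilities. Minimize $Cx$ over the points of the base polytope with
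\[
x(E_l)=n_l\ \ (l\in[T]),\qquad p\alpha_i+\Gamma\lambda_i-\sum_{e\in E}g_e(\alpha_i,\lambda_i)x_e\le L\ \ (i=0,\dots,N).
\]
For the correct guess, $\chi^{X^*}$ is feasible by~\eqref{eq:lin} and Lemma~\ref{lem:levels}.

Round an optimal $x$ by Lemma~\ref{lem:iter}, with $g^{i+1}=g(\alpha_i,\lambda_i)$. The entries of this vector lie in $[0,\alpha_i]$. They are also $1$-Lipschitz in each of $\hat c_e$ and $\hat d_e$, so they differ by at most $2\alpha_h$ within a class. We can thus take $\omega_{i+1}=2\alpha_\mu$, where $\mu=\max\{i,h\}$. The error in the inequality for $\alpha_i$ is at most
\[
4(T+i+1)\alpha_\mu\le8\big((\mu+1)^2+\mu+1\big)b^{-\mu}L\le\epsilon L.
\]
We obtain a base $X$ with $C(X)\le C(X^*)$ and, by~\eqref{eq:lin}, with $f_X(\alpha_i)\le bL$ for all $i\le N$. Lemma~\ref{lem:levels} gives $D(X)\le(b^3+2\epsilon)L$. If $D(X^*)\ge1$, this is $(1+O(\epsilon))D(X^*)$. If $D(X^*)=0$, it is less than $1$, and so $D(X)=0$.

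Finally, $D(X)$ is the value of an adversarial \textsc{Selection} problem and can be computed in $O(r^2)$ time~\cite{CGKZ}. So we can return the best base over all guesses. Corollary~\ref{cor:del} gives the claim for \textsc{RREC}.
\end{proof}

The loss in Corollary~\ref{cor:del} cannot be avoided, even if only one cost may deviate.

\begin{theorem}\label{thm:rdh}
For spanning trees, \textsc{RREC} under $\cU^d$ is NP-hard to approximate within any ratio smaller than $2$, even if $\Gamma=1$ and all costs belong to $\{0,1,2\}$.
\end{theorem}
\begin{proof}
We reduce from the directed Hamiltonian path problem. Let $H=(W,A)$ be a digraph with $h$ vertices, and let $s\neq t$ be vertices such that no arc enters $s$ and no arc leaves $t$. The graph $G$ has the vertices in $W$ and $2h-2$ \emph{ports}: $v^+$ for $v\ne t$, and $v^-$ for $v\ne s$. Its edges are as follows:
\begin{center}
\begin{tabular}{l|c|c}
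 & $C_e$ & $[\cl_e,\cu_e]$\\ \hline
\emph{port edges} $vv^+$ and $vv^-$ & $0$ & $[0,2]$\\
\emph{links} $u^+v^-$, $(u,v)\in A$ & $0$ & $[1,1]$\\
the \emph{backbone}, an arbitrary tree on $W$ & $2$ & $[0,0]$
\end{tabular}
\end{center}
Set $\Gamma=1$ and $k=h-1$. Then $r=3h-3$ and $p=2h-2$. We show that $\OPT\le1$ if and only if $H$ has a Hamiltonian path from $s$ to $t$. This suffices, because the total cost of a tree is an integer, computable in polynomial time.

Given such a path, let $X$ consist of its $h-1$ links and all port edges. If no cost is raised, replace the links by the backbone, at cost $0$. If the edge of a port is raised, take the backbone, the other port edges, and the link of $X$ at this port. This tree costs $1$ and has $h-1$ edges outside $X$.

Conversely, let $X$ have total cost at most $1$. Then $X$ has no backbone edge. Raise the edge of an arbitrary port, and let $Y$ be a recovery of cost at most $1$. It avoids the raised edge, so it contains a link at this port, and it contains no other link. Since $|X\cap Y|\ge2h-2$, the tree $X$ contains this link and all $2h-3$ other port edges. As the port was arbitrary, $X$ contains all port edges and a link at each port. It has exactly $h-1$ links, so each port meets exactly one of them. The corresponding arcs partition $W$ into an $s$--$t$ path and some cycles. As $X$ is connected, there are no cycles.
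\end{proof}

\subsection{Two-Stage Robust Spanning Tree}

In this subsection we consider graphs only. For general matroids no finite ratio is possible unless $\mathrm{P}=\mathrm{NP}$. Indeed, if $C_e=1$ and $[\cl_e,\cu_e]=[0,1]$ for all $e$, then $\OPT>0$ if and only if some cocircuit has at most $\Gamma$ elements, and this is NP-hard to decide for binary matroids~\cite{V97}.

Write $E_t(R)=\{e:c^R_e\le t\}$, so that
\[
Q(X)=\max_{|R|\le\Gamma}\int_0^\infty\kappa(X\cup E_t(R))\,dt.
\]
We assume $\Gamma\ge1$. For a trial value $L>0$, put
\[
K=\lceil\log_2(\Gamma+1)\rceil,\qquad t_j=2^{-j}L\quad(j\in[K]),\qquad\lambda=20L/\Gamma .
\]
The ranges $t<t_K$ and $t\ge L$ of the integral will be handled at cost $O(L)$. The main work concerns the $K$ scales between them.

\subsubsection{The adversarial problem}

The first lemma replaces the budget by a price $\lambda$ per attacked edge. Lagrangian bounds of this kind underlie the interdiction algorithms in~\cite{Z15,LS17}. We give a direct proof of the form that we need.

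\begin{lemma}\label{lem:price}
If $Q(X)\le L$, then every $R\subseteq E$, of any cardinality, satisfies
\[
\sum_{j\in[K]}t_j\,\kappa(X\cup E_{t_j}(R))\le2L+\lambda|R|.
\]
\end{lemma}
\begin{proof}
For $S\subseteq V$, let $\deg(S)$ be the sum of the degrees of its vertices in $(V,R)$. The components of the graphs $G_t=(V,X\cup E_t(R))$, $0\le t<L$, form a laminar family of vertex sets. Call a member $S$ \emph{light} if $\deg(S)\le\Gamma$. Each $G_t$ has at most $2|R|/\Gamma$ components that are not light.

The maximal light sets are disjoint. Starting from them, merge two sets of degree at most $\Gamma/2$ as long as possible. We get disjoint sets $W_1,\dots,W_l$ of degree at most $\Gamma$, where $l\le1+4|R|/\Gamma$, and every light set lies in one of them. Let $R_i$ consist of the edges of $R$ that meet $W_i$. Then $|R_i|\le\Gamma$, and $c^{R_i}$ agrees with $c^R$ on all edges meeting $W_i$. So each component of $G_t$ inside $W_i$ is also a component of $(V,X\cup E_t(R_i))$. The number of these components is at most $\kappa(X\cup E_t(R_i))+1$, and its integral over $[0,L)$ is at most $Q(X)+L\le2L$.

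Put $\varphi(t)=\kappa(X\cup E_t(R))$. Counting all components of $G_t$ gives
\[
\int_0^L(\varphi(t)+1)\,dt\le\frac{2|R|}{\Gamma}L+2L\Big(1+\frac{4|R|}{\Gamma}\Big),
\]
that is, $\int_0^L\varphi(t)\,dt\le L+10L|R|/\Gamma$. As $\varphi$ is nonincreasing, $t_j\varphi(t_j)\le2\int_{t_j/2}^{t_j}\varphi(t)\,dt$. Summing over $j$ proves the lemma.
\end{proof}

Let $A_j=\{e:\cl_e\le t_j\}$ and $S_j=\{e:\cu_e\le t_j\}$, so that $E_{t_j}(R)=S_j\cup(A_j\setminus R)$. For $X\subseteq E$, put $w^j_e(X)=0$ if $e\in X\cup S_j$, and $w^j_e(X)=\min\{C_e,t_j\}$ otherwise. We measure the quality of $X$ by the linear program
\begin{equation}\label{eq:Psi}
\begin{array}{rll}
\Psi(X)=\min & \displaystyle\sum_{j\in[K]}w^j(X)\,z^j\\
\text{s.t.} & z^j+y^j\in P,\quad z^j,y^j\in\Rset^E_+ & j\in[K]\\
 & y^j_e=0 & j\in[K],\ e\notin A_j\\
 & \displaystyle\sum_{j\in[K]}t_jy^j_e\le\lambda & e\in E.
\end{array}
\end{equation}
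Each scale buys its own fractional edges $z^j$. It may also rely on the attackable edges $y^j$, and the last constraint limits the total damage from the loss of any one of them. The program is feasible and can be solved in polynomial time by the ellipsoid method. The proof of the next lemma uses the principle that partial maximization preserves supermodularity~\cite{T78}.

\begin{lemma}\label{lem:Psi}
The function $\Psi$ has the following properties:
\begin{enumerate}
\item it is nonincreasing and supermodular,
\item $\Psi(\emptyset)\le\Psi(X)+K\cdot C(X)$ for every $X\subseteq E$,
\item if $Q(X)\le L$, then $\Psi(X)\le2L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Dualize the last constraints of~\eqref{eq:Psi} with multipliers $q_e\ge0$. By~\eqref{eq:mb},
\begin{equation}\label{eq:dual}
\Psi(X)=\max_{q\in[0,1]^E}\Big(\sum_{j\in[K]}\mb(u^j(X,q))-\lambda q(E)\Big),
\end{equation}
where $u^j_e(X,q)=\min\{w^j_e(X),t_jq_e\}$ for $e\in A_j$, and $u^j_e(X,q)=w^j_e(X)$ otherwise. The restriction $q\le1$ is harmless, because $w^j_e(X)\le t_j$. For $t\ge0$, the set of edges with $u^j_e(X,q)\le t$ is
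\[
F^j_t(X,q)=X\cup S_j\cup\{e:\min\{C_e,t_j\}\le t\}\cup\{e\in A_j:t_jq_e\le t\}.
\]

1. Monotonicity is clear. Let $q$ and $q'$ attain~\eqref{eq:dual} for $X$ and $X'$, and let $q\wedge q'$ and $q\vee q'$ be their coordinatewise minimum and maximum. Then
\begin{align*}
F^j_t(X\cup X',q\wedge q')&=F^j_t(X,q)\cup F^j_t(X',q'),\\
F^j_t(X\cap X',q\vee q')&\subseteq F^j_t(X,q)\cap F^j_t(X',q').
\end{align*}
Apply the supermodularity and monotonicity of $\kappa$, integrate over $t$, and sum over $j$. Since $(q\wedge q')+(q\vee q')=q+q'$, we obtain $\Psi(X\cup X')+\Psi(X\cap X')\ge\Psi(X)+\Psi(X')$.

2. The vectors $u^j(\emptyset,q)$ and $u^j(X,q)$ differ only at edges $e\in X$, and there by at most $C_e$. So each of the $K$ terms of the sum in~\eqref{eq:dual} changes by at most $C(X)$.

3. Fix $q$. For $\sigma\in[0,1)$ put $R_\sigma=\{e:q_e>\sigma\}$. Then $F^j_{\sigma t_j}(X,q)\supseteq X\cup E_{t_j}(R_\sigma)$, while $F^j_t(X,q)=E$ for $t\ge t_j$. By~\eqref{eq:mb} and Lemma~\ref{lem:price},
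\[
\sum_{j}\mb(u^j(X,q))\le\int_0^1\sum_jt_j\,\kappa(X\cup E_{t_j}(R_\sigma))\,d\sigma\le\int_0^1(2L+\lambda|R_\sigma|)\,d\sigma=2L+\lambda q(E).\qedhere
\]
\end{proof}

\subsubsection{The two-stage robust problem}

We decrease $\Psi$ by the greedy method for submodular covering~\cite{W82}, and then round the $K$ scales separately.

\begin{lemma}\label{lem:middle}
In polynomial time one can either conclude that $\OPT>L$, or find $X\subseteq E$ such that for all $R$ with $|R|\le\Gamma$,
\[
C(X)+\int_{t_K}^L\kappa(X\cup E_t(R))\,dt\le(\ln K+47)L .
\]
\end{lemma}
\begin{proof}
Start with $X'=\{e:C_e=0\}$. While $\Psi(X')>3L$, add the edge $e\notin X'$ with $C_e\le L$ that maximizes $(\Psi(X')-\Psi(X'\cup\{e\}))/C_e$.

Suppose that $\OPT\le L$. Let $X^*$ be optimal, and put $\Delta=\Psi(X')-2L$. By Lemma~\ref{lem:Psi}, we have $\Delta\le KL$ initially, and at each step
\[
\sum_{e\in X^*\setminus X'}\big(\Psi(X')-\Psi(X'\cup\{e\})\big)\ge\Psi(X')-\Psi(X'\cup X^*)\ge\Delta .
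\]
As $C(X^*)\le L$, the chosen edge $e$ reduces $\Delta$ to at most $(1-C_e/L)\Delta\le\exp(-C_e/L)\Delta$. Before the last step we still have $\Delta>L$, so the edges chosen until then cost at most $L\ln K$. Hence the loop ends with
\[
\Psi(X')\le3L,\qquad C(X')\le(\ln K+1)L.
\]
If this does not happen, we conclude that $\OPT>L$.

Now take an optimal solution of~\eqref{eq:Psi} for $X'$. For each $j$, apply Lemma~\ref{lem:round} to $z^j$, $y^j$ and $w^j(X')$, and call the result $Z_j$. Split $Z_j\setminus(X'\cup S_j)$ into the set $Z'_j$ of edges with $C_e\le t_j$ and the remainder $Z''_j$. Then
\[
\sum_j\big(C(Z'_j)+t_j|Z''_j|\big)\le2\Psi(X')\le6L .
\]
Return $X=X'\cup Z'_1\cup\dots\cup Z'_K$. Let $|R|\le\Gamma$ and $F_j=X\cup E_{t_j}(R)$. Since $\chi^{Z_j}+2y^j\in P$ and $y^j$ vanishes outside $A_j$,
\[
\kappa(F_j)\le|Z_j\setminus F_j|+2y^j(E\setminus F_j)\le|Z''_j|+2y^j(R).
\]
The intervals $[t_j,2t_j]$ cover $[t_K,L]$. So the integral in the lemma is at most
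\[
\sum_jt_j\kappa(F_j)\le\sum_jt_j|Z''_j|+2\lambda|R|\le\sum_jt_j|Z''_j|+40L .
\]
Adding $C(X)$ gives at most $(\ln K+1)L+6L+40L$.
\end{proof}

For the range $t\ge L$ we use a result of Bansal, Cheriyan, Grout and Ibrahimpur~\cite[Theorem~1.2]{BCGI24}. Given a graph with nonnegative capacities, a threshold, and a set of links with nonnegative costs, it finds in polynomial time a $16$-approximation of the cheapest set of links that crosses every cut of capacity below the threshold.

\begin{theorem}\label{thm:td}
For spanning trees and $\Gamma\ge1$, \textsc{R2ST} under $\cU^d$ is approximable within $\ln\lceil\log_2(\Gamma+1)\rceil+65$.
\end{theorem}
\begin{proof}
Given an integer $L\ge1$, we either conclude that $\OPT>L$ or construct three sets $X_0,X_1,X_2$.

Compute a cheapest spanning tree for the costs $\min\{C_e,\cl_e\}$. Its cost is at most $\OPT$, so we may assume that it is at most $L$. Let $X_0$ consist of its edges with $C_e\le\cl_e$. Deleting $\Gamma$ edges increases $\kappa$ by at most $\Gamma$. Hence for $|R|\le\Gamma$,
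\[
C(X_0)+\int_0^{t_K}\kappa(X_0\cup E_t(R))\,dt\le L+\Gamma t_K\le2L .
\]

Let $X_1$ be the set from Lemma~\ref{lem:middle}.

Give edge $e$ the capacity $\Gamma+1$ if $\cu_e\le L$, the capacity $1$ if $\cl_e\le L<\cu_e$, and the capacity $0$ otherwise. A set $X$ crosses all cuts of capacity below $\Gamma+1$ if and only if $\kappa(X\cup E_L(R))=0$ whenever $|R|\le\Gamma$. Every $X$ with $Q(X)\le L$ has this property, since otherwise some scenario forces an edge of cost greater than $L$. Run the algorithm of~\cite{BCGI24} with the links $E$ and the costs $C$. It either shows that $\OPT>L$, or returns a set $X_2$ with this property and $C(X_2)\le16L$.

For $X=X_0\cup X_1\cup X_2$, the three bounds add up to $C(X)+Q(X)\le(\ln K+65)L$.

It remains to choose $L$. We have $\OPT=0$ if and only if $\{e:C_e=0\}$ has the above cut property for $L=0$, which is tested by a minimum cut computation. Otherwise, bisection on $\{0,\dots,C(E)\}$ finds $L$ such that the construction succeeds for $L$ and $\OPT>L-1$. As $\OPT$ is an integer, $L\le\OPT$.
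\end{proof}

We now show that the term $\ln\ln\Gamma$ is necessary. Call an instance of set cover \emph{$K$-colored} if its elements have colors in $[K]$, every set has at most one element of each color, and every element lies in at most $K$ sets. The next lemma is a colored form of Trevisan's bound for sets of bounded size~\cite{T01}. We prove it in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:sc}
For every $\epsilon\in(0,1)$ and every sufficiently large fixed $K$, the following is NP-hard. Given a $K$-colored instance and an integer $\tau$, distinguish the case that there is a cover with at most $\tau$ sets from the case that every cover has more than $(1-\epsilon)\tau\ln K$ sets.
\end{lemma}

Representing sets by the edges of a star is the usual way to prove hardness of two-stage spanning tree problems with explicitly listed scenarios (see, e.g.,~\cite{KZ11}). The new step is to simulate $K$ scenarios by $K$ cost scales under a single budget.

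\begin{theorem}\label{thm:tdh}
For every $\epsilon\in(0,1)$ and every sufficiently large fixed $\Gamma$, \textsc{R2ST} for spanning trees under $\cU^d$ is NP-hard to approximate within $(1-\epsilon)\ln\ln\Gamma$. In particular, no constant ratio is possible when $\Gamma$ is part of the input, unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}
\begin{proof}
Let $K$ be the largest integer with $(8K^4)^K\le\Gamma$, and put $B=8K^4$. Then $\ln K=(1-o(1))\ln\ln\Gamma$. Take an instance from Lemma~\ref{lem:sc} with the gap $g=(1-\epsilon/2)\ln K$. We may assume that every element lies in some set. By taking disjoint copies, we may also assume that $\tau\ge K\Gamma$.

The graph has a root $o$ and a vertex $v_S$ for each set $S$. Each \emph{spoke} $ov_S$ has first stage cost $K^2\Gamma/\tau$ and the interval $[B^K,B^K]$. (Multiplying all costs by $\tau$ makes them integral.) Put $\beta_1=0$ and $\beta_j=B^{j-1}$ for $2\le j\le K$. A \emph{$j$-bundle} consists of $B^j$ parallel edges, each with first stage cost $K^3\Gamma$ and the interval $[\beta_j,B^K]$.

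For an element $u$, let $V_u=\{v_S:u\in S\}$. Fix a color $j$. The sets $V_u$ of the elements of this color are disjoint. Connect the vertices of each of them by a path of $j$-bundles. Join every $v_S$ that lies in none of them to $o$ by a $j$-bundle. Do this for all $j\in[K]$. Each $v_S$ meets at most two $j$-bundles for each $j$.

Suppose that there is a cover with at most $\tau$ sets, and let $X$ consist of its spokes. Then $C(X)\le K^2\Gamma$. For each $j$, the set $X$ together with the $j$-bundles connects the graph. A set $R$ of at most $\Gamma$ edges contains at most $\Gamma/B^j$ complete $j$-bundles. Hence $\kappa(X\cup E_t(R))\le\Gamma/B^j$ for $t\in[\beta_j,B^j)$. These intervals partition $[0,B^K)$, and the integrand vanishes for $t\ge B^K$. So $Q(X)\le K\Gamma$ and
\[
\OPT\le(K^2+K)\Gamma .
\]

Suppose now that every cover has more than $g\tau$ sets, and let $X$ satisfy $C(X)+Q(X)<K^3\Gamma$. Then $X$ consists of spokes. We claim that the corresponding sets leave fewer than $\Gamma$ elements of each color uncovered. Assume that this fails for color $j$, and choose
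\[
h=\Big\lfloor\frac{\Gamma}{4KB^{j-1}}\Big\rfloor\ge\frac{\Gamma}{8KB^{j-1}}=\frac{K^3\Gamma}{B^j}
\]
uncovered elements $u$ of this color. The inequality holds because $\Gamma\ge B^K$ makes the fraction at least $1$. Let $R$ consist of all $i$-bundles with $i<j$ that meet one of the chosen sets $V_u$. These sets have at most $hK$ vertices in total, so
\[
|R|\le2hK\sum_{i<j}B^i\le4hKB^{j-1}\le\Gamma .
\]
No edge of $X$ and no $j$-bundle leaves a chosen set $V_u$. Under $c^R$, the spokes and the $i$-bundles with $i<j$ that leave $V_u$ have edges of cost $B^K$, and the $i$-bundles with $i>j$ have edges of cost at least $B^j$. Since $o$ lies in no $V_u$, we get $\kappa(X\cup E_t(R))\ge h$ for all $t<B^j$. Thus $Q(X)\ge hB^j\ge K^3\Gamma$, a contradiction.

By the claim, adding at most $K\Gamma\le\tau$ sets to those of $X$ gives a cover. So $|X|\ge(g-1)\tau$ and $C(X)\ge(g-1)K^2\Gamma$. As $g\le K$, it follows that
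\[
\OPT\ge(g-1)K^2\Gamma .
\]
The two cases differ by the factor $(g-1)K/(K+1)$, which exceeds $(1-\epsilon)\ln\ln\Gamma$ for large $\Gamma$. For fixed $\Gamma$ the cost of a solution can be computed by enumerating the scenarios, so an approximate solution distinguishes the two cases.
\end{proof}

\section{Conclusion}

We have studied the four robust versions of \textsc{Spanning Tree} that arise from two recourse models and two kinds of budget. With a continuous budget, both models are APX-hard, in contrast to \textsc{Selection}, and both are approximable within $2$ on every matroid. With a discrete budget, the threshold is $2$ for the recoverable model and $(1\pm o(1))\ln\ln\Gamma$ for the two-stage model.

Our bounds under $\cU^c$ do not match, and the best constants there remain open. We also do not know whether the ratio $2$ itself is attainable for \textsc{RREC} under $\cU^d$. The additive constant in Theorem~\ref{thm:td} has not been optimized, and better ratios for small budgets would be of practical interest.

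\appendix

\section{Hardness of Colored Set Cover}\label{sec:app}

We prove Lemma~\ref{lem:sc}. The reduction follows Feige~\cite{F98}, with constant parameters as in~\cite{T01} and an agreement argument in the style of~\cite{M15}. The only addition is the coloring. The notation is local to this appendix.

A \emph{label cover} instance consists of a bipartite graph with sides $A$ and $B$, alphabets $\Sigma_A$ and $\Sigma_B$, and a map $\pi_{ab}:\Sigma_A\to\Sigma_B$ for each edge $ab$. A labeling satisfies $ab$ if $\pi_{ab}$ maps the label of $a$ to the label of $b$. The hardness of 3SAT-5~\cite{F98} and the parallel repetition theorem~\cite{R98} give the following standard result. There is $\gamma>0$ such that, for every fixed integer $\ell\ge1$, it is NP-hard to distinguish satisfiable instances from those in which no labeling satisfies more than a $2^{-\gamma\ell}$ fraction of the edges. This holds for instances with $|\Sigma_A|=7^\ell$ and $|\Sigma_B|=2^\ell$, in which all degrees in $A$ equal $3^\ell$ and all degrees in $B$ equal $5^\ell$.

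\begin{proof}[Proof of Lemma~\ref{lem:sc}]
Fix an integer $q\ge5/\epsilon$. For large $K$, put $m=\lfloor K^{1-1/q}\rfloor$ and $s=(q-2)\ln m$. Let $\ell$ be the smallest integer with $2^{-\gamma\ell}<1/(q^3s^2)$. Then $2^\ell$ is bounded by a polynomial in $\ln K$.

\emph{Partitions.} There are maps $h_\beta:[m]\to[q]$, $\beta\in\Sigma_B$, such that $[m]$ cannot be covered by at most $s$ sets $h_\beta^{-1}(i)$ with pairwise different $\beta$. Indeed, choose all values independently and uniformly. A fixed family of this kind misses a given point with probability at least $(1-1/q)^s\ge m^{-(q-2)/(q-1)}$. So it covers $[m]$ with probability at most $\exp(-m^{1/(q-1)})$. The number of families is at most $(q2^\ell+1)^s=\exp(O(\ln m\ln\ln m))$, and a union bound applies. As $K$ is fixed, the maps can be found in constant time.

\emph{The instance.} A \emph{block} is a tuple $T=(b,a_1,\dots,a_q)$, where $b\in B$ and the $a_i$ are neighbors of $b$, not necessarily distinct. The elements are the pairs $(T,x)$ with $x\in[m]$. For $a\in A$ and $\sigma\in\Sigma_A$, the set $S_{a,\sigma}$ contains $(T,x)$ if $a_i=a$ and $h_{\pi_{ab}(\sigma)}(x)=i$ for some $i\in[q]$. Put $\tau=|A|$.

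\emph{The coloring.} Let $\nu=q^2\,15^{\ell q}$. This number is bounded by a polynomial in $\ln K$, so $\nu m\le K$ for large $K$. Each element lies in at most $q7^\ell\le K$ sets. Each block shares a vertex of $A$ with at most $q^23^\ell5^{\ell(q-1)}<\nu$ blocks. Color the blocks greedily with $\nu$ colors so that blocks sharing a vertex of $A$ get different colors. Give $(T,x)$ the pair consisting of the color of $T$ and $x$. All elements of $S_{a,\sigma}$ come from blocks containing $a$, so their colors are different. Thus the instance is $K$-colored.

\emph{Completeness.} Suppose that a labeling satisfies all edges, and let $\sigma_a$ be the label of $a$. In each block, the labels of $a_1,\dots,a_q$ project to the same $\beta$. So the $\tau$ sets $S_{a,\sigma_a}$ cover all $q$ parts of the partition $h_\beta$, and they form a cover.

\emph{Soundness.} For large $K$ we have $(1-\epsilon)\ln K\le(1-3/q)\ln m$. Suppose that there is a cover with at most $(1-3/q)\tau\ln m$ sets. Let $\Lambda(a)$ be the list of labels $\sigma$ for which $S_{a,\sigma}$ is in the cover. In a uniformly random block, each $a_i$ is uniform on $A$. So $\sum_i|\Lambda(a_i)|$ has mean at most $(q-3)\ln m$. By Markov's inequality, it is at most $s$ with probability at least $1/q$.

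In such a block, $[m]$ is covered by the at most $s$ sets $h^{-1}_{\pi_{a_ib}(\sigma)}(i)$ with $i\in[q]$ and $\sigma\in\Lambda(a_i)$. By the choice of the maps, there are $i\ne i'$ such that $\Lambda(a_i)$ and $\Lambda(a_{i'})$ contain labels with the same projection to $b$. There are fewer than $q^2$ pairs $(i,i')$. Hence, for a uniform $b$ and two independent uniform neighbors $a,a'$, with probability at least $1/q^3$ the lists $\Lambda(a)$ and $\Lambda(a')$ have size at most $s$ and contain labels with the same projection.

Let each $a$ choose a uniform label from $\Lambda(a)$. Independently, let each $b$ choose a uniform neighbor $a'$ and a uniform $\sigma'\in\Lambda(a')$, and take the label $\pi_{a'b}(\sigma')$. If a list is empty, use an arbitrary label. The expected fraction of satisfied edges is at least $1/(q^3s^2)>2^{-\gamma\ell}$. So a negative instance of label cover admits no such cover.
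\end{proof}

\end{document}
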